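\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Approximating Edit Distance Between Pseudorandom Strings\\ in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give sublinear-time algorithms for estimating the edit distance $k=\ed(x,y)$ between strings of length $n$, when $x$ is pseudorandom and $y$ is chosen by an adversary who knows $x$. For $(p,B)$-pseudorandom $x$, Kuszmaul obtained an $O(1/p)$-approximation in time $\Ot(nB)$ and asked whether sublinear time is possible.

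We obtain the same ratio with $(n/k+\sqrt n)\poly(B,\log n)$ queries, in time $(n/k+k)\poly(B,\log n)$. Using a recent worst-case approximation scheme as a subroutine, we also obtain ratio $1+\eps$ in time $(n/k+k^{1+o(1)})\poly(B,\log n)$.

When $x$ is random over a fixed alphabet, we achieve ratio $1+\eps$ with $\Ot(n/k+\sqrt n)$ queries, which is optimal up to polylogarithmic factors. The running time is $\Ot(n/k+\sqrt n+k/n^{c})$ for a constant $c>0$, and a sequence of at most $(1+\eps)k$ edits can be found in time $\Ot(n)$. These algorithms use no worst-case subroutine.
\end{abstract}

\section{Introduction}

The edit distance $\ed(x,y)$ counts the fewest letter insertions, deletions and substitutions that turn $x$ into $y$. Computing it exactly takes nearly quadratic time under the Strong Exponential Time Hypothesis \cite{BI}, so much of the work on it concerns approximation.

For arbitrary strings, Andoni and Nosatzki \cite{ANos} achieved a constant factor in time $n^{1+\delta}$ for every $\delta>0$. Mao and Rubinstein \cite{MR} achieved a factor $1+\eps$ in slightly subquadratic time, and a recent preprint of OpenAI \cite{OAI} achieves $1+\eps$ in time $n^{1+o(1)}$. Less is known in sublinear time. Writing $k=\ed(x,y)$, Bringmann, Cassis, Fischer and Kociumaka \cite{BCFK} obtain a factor $k^{o(1)}$ in time $O(n/k+k^{2+o(1)})$, and ask whether the known lower bound of about $n/k+\sqrt n$ can be matched.

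Kuszmaul \cite{Kus} introduced a model that restricts only one of the strings. A string $x$ is \emph{$(p,B)$-pseudorandom} if any two disjoint substrings of length $B$ are at edit distance at least $pB$. For such an $x$ and any $y$, his algorithm finds $O(k/p)$ edits in time $\Ot(nB)$. For random $x$ this gives a constant factor in time $\Ot(n)$. He left open whether the model admits sublinear-time algorithms. Boroujeni, Seddighin and Seddighin \cite{BSS} later obtained a factor $1+o(1)$ in truly subquadratic time when one string is randomly perturbed and the other is then chosen adversarially.

\paragraph*{Our Contribution}
We answer Kuszmaul's question, and we improve the ratio to $1+\eps$. The table suppresses polylogarithmic factors, and also a factor $\poly(B)$ in the two rows for Theorem~\ref{thm:main}. The string $y$ is always arbitrary, and $\eps,\tau>0$ are any constants.

\begin{center}
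\begin{tabular}{lllll}
\hline
 & string $x$ & ratio & queries & time\\
\hline
\cite{Kus} & pseudorandom & $O(1/p)$ & $n$ & $nB$\\
\cite{OAI} & arbitrary & $1+\eps$ & $n$ & $n^{1+o(1)}$\\
Theorem \ref{thm:main}(a) & pseudorandom & $17/p$ & $n/k+\sqrt n$ & $n/k+k$\\
Theorem \ref{thm:main}(b) & pseudorandom & $1+\eps$ & $n/k+k^{1+o(1)}$ & $n/k+k^{1+o(1)}$\\
Theorem \ref{thm:random}(a) & random & $1+\eps$ & $n/k+\sqrt n$ & $n/k+\sqrt n+k/n^c$\\
Theorem \ref{thm:random}(c) & random & $O_\tau(1)$ & $n/k+\sqrt n$ & $n/k+n^{1/2+\tau}$\\
\hline
\end{tabular}
\end{center}

The bound $n/k+\sqrt n$ on queries cannot be improved, even for random $x$ and any constant ratio (Theorem~\ref{thm:lower}). For random $x$, our $(1+\eps)$-approximation runs in strongly sublinear time whenever $k\ge n^{\Omega(1)}$, and in optimal time up to polylogarithmic factors whenever $k\le n^{1/2+c}$. We can also output $(1+\eps)k$ edits in time $\Ot(n)$ (Theorem~\ref{thm:random}(b)). This combines the running time of \cite{Kus} with the ratio of \cite{OAI}.

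The exponents of $B$ and $\log n$ are large, and we have not optimized them. Theorem~\ref{thm:main} is aimed at $B=n^{o(1)}$, which is the range in which $\Ot(nB)$ is not already superseded by \cite{OAI}. We assume that all of $x$ is pseudorandom, whereas \cite{Kus} also tolerates a corrupted portion. Only Theorem~\ref{thm:main}(b) depends on \cite{OAI}.

\paragraph*{Relationship to Ulam Distance and Smoothed Complexity}
For two permutations, Andoni and Nguyen \cite{AN} gave a constant-factor approximation in time $\Ot(n/k+\sqrt n)$, with a matching lower bound. Naumovitz, Saks and Seshadhri \cite{NSS} improved the ratio to $1+\eps$ for insertions and deletions, building on the estimator of Saks and Seshadhri \cite{SS} for the longest increasing subsequence. The algorithm of \cite{AN} also applies to the smoothed model of Andoni and Krauthgamer \cite{AK}, in which both strings are perturbed.

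Two difficulties separate our setting from these. The adversary can put noise in every short substring of $y$, so that no exact matches remain. Moreover, over a small alphabet even unrelated substrings save a constant fraction of their length when aligned, and a $(1+\eps)$-approximation must account for that saving.

\paragraph*{Related Work on the Techniques}
Splitting at a random match appears in \cite{Kus,BCFK}, and finding matches by birthday sampling appears in \cite{AN}, whose lower bound we also adapt. The closest precedent for our use of a single random string is \cite{BSS}. Our recursion, which makes few real decisions along each branch, is in the spirit of \cite{SS}. We evaluate it with the optimal stopping algorithm of Chen and Goldberg \cite{CG}.

\section{Technical Overview}

\paragraph*{Additive Error}
Cut $y$ into windows of length $L$, which index the columns of a grid, and cut $x$ into rows of length $L$. If $x$ is random and $L=\Theta(\log n)$ is large enough, then every possible window has a typical cost against $x$, and only a constant number of rows beat it noticeably. Call the corresponding cells \emph{special}. The same holds for pseudorandom $x$ after distorting costs by a factor $O(1/p)$. If a rectangle of side $r$ contains $\Omega(r)$ special cells in distinct rows and columns, we can find a random special cell by reading about $\sqrt r$ of each.

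We describe an alignment by recursively choosing where it crosses a column. A \emph{tracking} procedure proposes the crossing by following random special cells at finer and finer scales. A special cell can distract it from the optimal alignment only at scales comparable to their distance. As a result, an average branch of the recursion needs only a constant number of corrections. Where the optimal alignment uses few special cells, we stop and use the typical costs. Choosing when to correct or stop is a nested optimal stopping problem, whose value can be estimated from $\polylog n$ branches.

\paragraph*{Multiplicative Error}
Additive error suffices when the distance is a constant fraction of the length. Otherwise we use the additive estimator to certify a point around which the strings are close at every scale. Splitting there costs $O(L)$, and sampling the resulting pieces handles all distances above $n/\poly(B,\log n)$.

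\paragraph*{Small Distances}
For smaller distances we split at exact matches, doubling the search radius until one is found. A piece at distance $\kappa$ then takes about $\sqrt\kappa$ queries. We explore about $n/k$ branches, and the distances on each level sum to about $k$. The total is about $n/k+\sqrt{(n/k)\cdot k}=n/k+\sqrt n$.

\section{Edit Distance Between Pseudorandom Strings}\label{sec:main}

Let $x,y\in\Sigma^n$ and $k=\ed(x,y)$. We assume $k\ge1$, since a linear-time equality test can run in parallel. Letters fit in a machine word, positions start at $0$, and a \emph{query} reads one letter. We fix $\eps\in(0,1/2)$. The exponent in $\poly(\cdot)$ is absolute, while those in $\polylog n$ and $\Ot(\cdot)$ may depend on fixed constants such as $\eps$. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. Random objects are generated when first needed and then stored. Costs of subroutines are bounded in expectation.

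\begin{thm}\label{thm:main}
Given $p\in(0,1]$ and $B$, a $(p,B)$-pseudorandom string $x$, and an arbitrary string $y$, one can compute with high probability:
\begin{enumerate}
\item[(a)] a number in $[k,17k/p]$, using $(n/k+\sqrt n)\poly(B,\log n)$ queries and $(n/k+k)\poly(B,\log n)$ time;
\item[(b)] a number in $[k,(1+\eps)k]$, in time $(n/k+k^{1+o(1)})\poly(B,\log n)$.
\end{enumerate}
\end{thm}

The proof passes through two problems.

\begin{itemize}
\item \textbf{The Dense Edit Distance Problem with ratio $\Lambda$:} A \emph{piece} $Q=(u,v)$ consists of a substring of $x$ and a substring of $y$. Its size is $|Q|=|u|+|v|$. Given $Q$ and $\beta\in(0,1)$, return a number between $\ed(Q):=\ed(u,v)$ and $\Lambda\ed(Q)+\beta|Q|$.

\item \textbf{The Window Alignment Problem:} Fix a length $L$ and a number $\lambda\ge1$. For $w\in\Sigma^L$ and any string $u$, define the \emph{cost} and the \emph{gain}
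\[
c(u,w)=\min\{\lambda\ed(u,w),\ \max(|u|,L)\},\qquad g(u,w)=|u|+L-c(u,w).
\]
Let $w_0,w_1,\dots$ be consecutive length-$L$ substrings of $y$, called \emph{windows} or \emph{columns}. A \emph{box} $Q=(I,a,b)$ consists of a nonempty interval of columns $I=[t_0,t_1)$ and positions $0\le a\le b\le n$. Its size is $|Q|=b-a+L|I|$. A \emph{path} is a sequence $a=z_{t_0}\le\dots\le z_{t_1}=b$. Its cost is $\sum_{t\in I}c(x[z_t,z_{t+1}),w_t)$, and its gain is $|Q|$ minus its cost. The task is to estimate the least cost $C(Q)$, or equivalently the greatest gain $G(Q)=|Q|-C(Q)$.
\end{itemize}

Directly from the definitions,
\begin{equation}\label{eq:basic}
\bigl||u|-L\bigr|\le\ed(u,w)\le c(u,w)\le\max(|u|,L),\qquad 0\le g(u,w)\le2\min(|u|,L).
\end{equation}
Viewing a box as a piece, we have $\ed(Q)\le C(Q)\le\lambda\ed(Q)$. In particular, $\lambda=1$ gives edit distance itself.

Subsection~\ref{sec:add} solves the Window Alignment Problem with additive error, and Subsection~\ref{sec:mult} makes the error multiplicative. Subsection~\ref{sec:red} gives the reduction to the Dense Edit Distance Problem and proves Theorem~\ref{thm:main}.

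\subsection{The Window Alignment Problem}\label{sec:add}

\begin{lem}\label{lem:move}
Moving $a$ or $b$ by $r$ positions changes $C(I,a,b)$ by at most $r+L$. Enlarging $[a,b]$ at one end decreases $G(I,a,b)$ by at most $L$.
\end{lem}
\begin{proof}
To enlarge the interval, give the new letters to the outermost window. By \eqref{eq:basic}, its cost grows by at most $r+L$, so its gain drops by at most $L$. To shrink the interval, truncate the path. A window that loses all its $\ell$ letters grows in cost by at most $\ell$. At most one window loses only part of its letters, and its cost grows by at most $L$.
\end{proof}

\emph{Row} $i$ consists of the positions $[iL,(i+1)L)$ of $x$. We use two properties of $x$.

\begin{defn}
The string $x$ is \emph{$\gamma$-separated} if, for every $w\in\Sigma^L$, any two substrings of cost at most $\gamma L$ against $w$ start at most $L$ apart.

For integers $A,D\ge2$ and $0\le\ell\le AL$, let $\mu_w(\ell)$ be the median of $c(x[iL,iL+\ell),w)$ over $i=0,\dots,2D$. A row is \emph{typical} for $w$ if $|c(u,w)-\mu_w(|u|)|\le L/A$ for every substring $u$ that starts in the row and has $|u|\le AL$. The string $x$ is \emph{$(A,D)$-concentrated} if, for every $w$, all but at most $D$ rows are typical.
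\end{defn}

The parameters $\gamma,A,D$ will be constants. We assume $n\ge(2D+A+1)L$, as otherwise everything can be computed exactly in time $\poly(L)$.

\begin{lem}\label{lem:pseudo}
Let $x$ be $(p,B)$-pseudorandom, and let $L=2B$.
\begin{enumerate}
\item No substring of length $3B$ occurs twice in $x$.
\item For every $\lambda\ge1$, the string $x$ is $(p/9)$-separated.
\item If $\lambda\ge16/p$, then $x$ is $(1/2)$-separated and is $(A,2)$-concentrated for every $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose a substring of length $3B$ recurs at distance $d$. Then its first $B$ letters recur at distance $d$ if $d\ge B$, and at a multiple of $d$ in $[B,2B)$ otherwise. Either case contradicts pseudorandomness.

Next suppose that $\ed(u,w),\ed(u',w)<pL/8$. Then $|u|,|u'|\ge B$ and $\ed(u,u')<pB/2$. The length-$B$ prefixes of $u$ and $u'$ are at distance at most $2\ed(u,u')<pB$, so they start less than $B$ apart. This proves the second claim.

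If $\lambda\ge16/p$ and $c(u,w)<\max(|u|,L)$, then $\lambda\ed(u,w)<L+\ed(u,w)$. Hence $\ed(u,w)<2L/\lambda\le pL/8$. All such $u$ therefore start less than $B$ apart, and so within two rows. It follows that $\mu_w(\ell)=\max(\ell,L)$, which gives the third claim.
\end{proof}

From now on $x$ is $(A,D)$-concentrated. The \emph{typical gain} of column $t$ is $\nu_t(\ell)=\ell+L-\mu_{w_t}(\ell)$, and it lies in $[0,2\min(\ell,L)]$. A cell $(i,t)$ is \emph{special} if some substring $u$ starting in row $i$, with $|u|\le AL$, has $g(u,w_t)>\nu_t(|u|)+L/A$. Each column has at most $D$ special cells, and a cell can be tested in time $\poly(L)$.

A \emph{probe at scale $r$} acts on a rectangle of $O(Ar)$ rows and $O(r)$ columns. It samples each row and each column independently with probability
\[
q=\min\bigl\{1,\ c_0A\sqrt{(\log n)/r}\bigr\},
\]
where $c_0$ is a large constant. It returns all special cells whose row and column were both sampled. A probe makes $\sqrt r\poly(L,\log n)$ queries. Testing all sampled pairs takes time $r\poly(L,\log n)$. A Chernoff bound gives the following property.
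\begin{itemize}
\item \textbf{The Probing Property:} If the rectangle contains $r/(20A^2)$ special cells in distinct rows and columns, then with high probability at least $q^2r/(40A^2)$ cells are returned.
\end{itemize}

\begin{thm}\label{thm:add}
If $x$ is $(A,D)$-concentrated, then with high probability $G(Q)$ can be estimated within $O(|Q|/A)$, where the hidden constant is absolute. This takes $\polylog n$ probes at scales $O(|Q|)$ and $\poly(L)\polylog n$ further time.
\end{thm}

Let $Q$ have $m$ columns. Choose a constant $\eta$ such that $K=1/\eta$ is an integer and $A^2D\eta\log(A/\eta)\le1/A$. Put $m_0=\max(2K,10A^2D)$. If $b-a>AmL$, then $G(Q)\le2|Q|/A$ and we return $0$. Otherwise, if $m\le m_0$, we compute $G(Q)$ exactly. Assume that neither case holds.

\paragraph*{The recursion}
Build a random binary tree of column intervals, rooted at the columns of $Q$. An interval $I$ with $|I|\le m_0$ is a leaf. Any other $I$ is split into $I_0,I_1$ at a point $s$, chosen uniformly among those that leave at least $|I|/3$ columns on each side. There are at least $|I|/4$ choices for $s$. The tree has depth $O(\log n)$ and $O(m/m_0)$ nodes.

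A \emph{state} $\sigma=(I,a,b,h)$ is a box on a node $I$, together with a row $h$ called the \emph{pointer}. The root state is $Q$ with $h=\lfloor a/L\rfloor$. Splitting $\sigma$ at a row $h'$ gives the states
\[
\sigma_0^{h'}=(I_0,a,z,h'),\qquad \sigma_1^{h'}=(I_1,z,b,h'),
\]
where $z$ is the point of $[a,b]$ nearest to $h'L$. The \emph{corrections} for $\sigma$ are the rows $h+j\lfloor\eta|I|\rfloor$ with $|j|\le4AK$. The \emph{tracked row} $h^*$ is computed as follows, with independent randomness for each pair $(I,h)$.

\begin{quote}
\textbf{Track$(I,h)$.} Let $s$ be the split point of $I$, and let $r_I$ be the least power of two that is at least $|I|$. For $r=r_I,r_I/2,\dots,1$:
\begin{enumerate}
\item Probe, at scale $r$, the columns of $Q$ in $[s-r,s+r)$ and the rows within $6Ar$ of $h$.
\item If any cells are returned, replace $h$ by the row of a uniformly random one.
\end{enumerate}
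Output the final value of $h$.
\end{quote}

Each state has a \emph{stopping value} $U(\sigma)\in[0,2L|I|]$. At a leaf, $U(\sigma)=G(I,a',b')$, where $[a',b']$ is the part of $[a,b]$ within $2A|I|L$ of $hL$. If that part is empty, $U(\sigma)=0$. At any other node,
\begin{equation}\label{eq:U}
U(\sigma)=\min_{0\le\rho\le2}\Bigl(\rho(b-a)+\sum_{t\in I}\max_{0\le\ell\le AL}(\nu_t(\ell)-\rho\ell)\Bigr).
\end{equation}
Consider choosing lengths $\ell_t\le AL$ of total at most $b-a$ so as to maximize $\sum_t\nu_t(\ell_t)$. By linear programming duality, \eqref{eq:U} is the value of the fractional version of this knapsack problem. Multipliers $\rho>2$ are not needed because $\nu_t(\ell)\le2\ell$.

Finally, define $V_j(\sigma)=U(\sigma)$ at leaves, and elsewhere
\begin{equation}\label{eq:V}
V_j(\sigma)=\max\Bigl\{U(\sigma),\ \ V_j(\sigma_0^{h^*})+V_j(\sigma_1^{h^*}),\ \ \max_{h'}\bigl(V_{j-1}(\sigma_0^{h'})+V_{j-1}(\sigma_1^{h'})\bigr)\Bigr\}.
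\end{equation}
Here $h'$ ranges over the corrections, and the last term is absent when $j=0$. Let $V$ be the value of $V_K$ at the root. We show that $V$ is close to $G(Q)$, and then that $V$ can be estimated quickly.

\begin{lem}\label{lem:sound}
Every state has a path of gain at least $U(\sigma)-O(L|I|/A)$. Consequently $V\le G(Q)+O(|Q|/A)$.
\end{lem}
\begin{proof}
At a leaf this follows from Lemma~\ref{lem:move}, since $|I|\ge A$. At other nodes we may assume $b-a\ge ADL$, as otherwise $U(\sigma)\le2ADL=O(L|I|/A)$.

The greedy algorithm on the concave envelopes of the $\nu_t$ solves the fractional knapsack problem with at most one fractional column. So there are integer lengths of value at least $U(\sigma)-2L$. Set lengths to zero one at a time until their total is at most $b-a-ADL$. This loses at most $2(AD+A)L$.

Now lay out substrings of these lengths consecutively, starting at $a+jL$ for some $0\le j<AD$. Each column starts in an atypical row for at most $D$ values of $j$. So for some $j$, at most $|I|/A$ columns start in atypical rows. This layout has gain at least $\sum_t\nu_t(\ell_t)-3L|I|/A$, and extending it to $[a,b]$ loses at most $2L$. Since $|I|>10A^2D$, the total loss is $O(L|I|/A)$.

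For the last claim, concatenate these paths over the states at which \eqref{eq:V} stops.
\end{proof}

The main step is the reverse inequality.

\begin{lem}\label{lem:complete}
$\E[V]\ge G(Q)-O(|Q|/A)$.
\end{lem}
\begin{proof}
Let $f^*$ be an optimal path in $Q$. Define $f_{t_0}=a$ and $f_{t+1}=\min(f^*_{t+1},f_t+AL)$. Whenever $f_{t+1}\ne f^*_{t+1}$, the sequence $f$ has just advanced by $AL$, so this happens at most $(b-a)/(AL)$ times. The gains $g_t=g(x[f_t,f_{t+1}),w_t)$ therefore satisfy
\[
\textstyle\sum_tg_t\ge G(Q)-4|Q|/A.
\]
Write $F_t=f_t/L$, so that $0\le F_{t+1}-F_t\le A$. Let
\[
H=\{t:\ g_t>\nu_t(f_{t+1}-f_t)+L/A\}.
\]
For $t\in H$ the cell $(\lfloor F_t\rfloor,t)$ is special, and $f_{t+1}-f_t>L/(2A)$ by \eqref{eq:basic}. So each row contains at most $2A$ of these cells. Call an interval $I$ \emph{light} if $|H\cap I|<|I|/A$.

\emph{A guided run.} Start at the root, and stop at leaves and at light intervals. At any other state, let $e_I=|h^*-F_s|$. If $e_I\le\eta|I|$, split at $h^*$. Otherwise split at a correction within $\eta|I|$ of $F_s$. By induction, every state reached satisfies
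\begin{equation}\label{eq:pointer}
|h-F_t|\le2A|I|\quad\text{for all $t$ in $I$ or at its right end.}
\end{equation}
Indeed, \eqref{eq:pointer} guarantees that the required correction exists. The new pointer is then within $3\eta|I_j|$ of $F$ at an endpoint of each child $I_j$, and $F$ varies by at most $A|I_j|$ on that child.

Let $X=\sum_I\min(e_I,\eta|I|)$, summed over the intervals that the run splits. We claim that
\begin{equation}\label{eq:loss}
V\ge\textstyle\sum_tg_t-O(LX+Lm/A).
\end{equation}
Say that a state $(I,a,b,h)$ \emph{keeps} $t\in I$ if $[f_t,f_{t+1}]\subseteq[a,b]$. The root keeps every column. Consider the columns lost in a split at $h'$. All but at most one of them have their substrings between $z$ and the point of $[a,b]$ nearest to $f_s$. By \eqref{eq:basic}, their total gain is at most $2L|h'-F_s|+2L$. These losses sum to $O(LX+Lm/m_0)$.

At a leaf, \eqref{eq:pointer} and Lemma~\ref{lem:move} show that $U$ is at least the kept gain minus $2L$. At a light non-leaf, the lengths of the kept columns are feasible for the knapsack problem. So there $U$ is at least the kept gain minus $3L|I|/A$.

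It remains to enforce the limit of $K$ corrections per branch. The corrected intervals have total length at most $X/\eta=KX$, so at most $X$ columns lie in more than $K$ of them. Stopping just before a $(K+1)$-st correction therefore loses at most $2LX$. This proves \eqref{eq:loss}, and it suffices to show that $\E[X]=O(m/A)$.

\emph{Failures of tracking.} Call a power of two $r<2m$ \emph{thin} at $s$ if $|H\cap[s-r,s+r)|<r/(3A)$. Let $r^*(s)$ be the largest thin scale at $s$, if there is one. Let $N(s,r)$ count the special cells $(i,t)$ with
\[
t\in[s-r,s+r)\qquad\text{and}\qquad Ar<|i-F_t|\le11Ar.
\]
None of these quantities depends on the random tree. Each special cell is counted for at most four scales $r$, and at each of them for at most $2r$ points $s$. Hence $\sum_{s,r}N(s,r)/r\le8Dm$. If we set
\[
\pi(s,r)=\mathbf 1[r=r^*(s)]+40A^2N(s,r)/r+n^{-3},
\]
then $\sum_{s,r}\pi(s,r)=O(A^2Dm)$.

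Condition on the tree and on the run reaching an interval $I$ that it splits at $s$. Neither $I$ nor any ancestor is light. For $|I|\le r<2m$, the largest of these intervals with size at most $r$ has size at least $r/3$, and it lies in $[s-r,s+r)$. So no such $r$ is thin.

Say that scale $r$ of Track \emph{succeeds} if it is not thin and it ends with $|h-F_s|\le2Ar$. We claim that $r$ is the first unsuccessful scale with probability at most $\pi(s,r)$. Since no scale above $r_I$ is thin, a thin scale can be the first unsuccessful one only if it equals $r^*(s)$.

So suppose that $r$ is not thin and that all earlier scales succeeded. Then scale $r$ begins with $|h-F_s|\le4Ar$; at the first scale this follows from \eqref{eq:pointer}. The rectangle therefore contains the cells $(\lfloor F_t\rfloor,t)$ for all $t\in H\cap[s-r,s+r)$. Among them are $r/(6A^2)$ cells in distinct rows and columns, so the Probing Property applies. Every cell $(i,t)$ of the rectangle has $|i-F_t|\le11Ar$, and choosing one with $|i-F_t|\le Ar$ is a success. The other returned cells number at most $q^2N(s,r)$ in expectation. One of them is thus chosen with probability at most $40A^2N(s,r)/r+n^{-3}$, which proves the claim.

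If all scales succeed, then $e_I\le2A$. If $r$ is the first unsuccessful scale, then $e_I\le4Ar+6A(r+r/2+\cdots)\le16Ar$. Therefore
\[
\E[X]\le O(Am/m_0)+\sum_{s,r}\pi(s,r)\ \E\Bigl[\sum_{I\text{ split at }s,\ |I|>r/2}\min(16Ar,\eta|I|)\Bigr],
\]
where the last expectation is over the tree only. The intervals with $s$ in their interior form a chain whose sizes shrink geometrically. Each is split at $s$ with conditional probability at most $4/|I|$. So the last expectation is at most
\[
4\,\E\Bigl[\sum_{I\text{ in the chain},\ |I|>r/2}\min(16Ar/|I|,\eta)\Bigr]=O(\eta\log(A/\eta)).
\]
By the choice of $\eta$ and $m_0$, we get $\E[X]=O(m/A)$.
\end{proof}

To estimate $V$ we use the following result of Chen and Goldberg. We include their short argument.

\begin{lem}[\cite{CG}]\label{lem:stop}
Consider a random descent in a rooted tree of depth $O(\log n)$, with a reward in $[0,1]$ at every node. For fixed $\xi>0$, the best expected reward of a stopping rule can be estimated within $\xi$, with high probability, by visiting $\polylog n$ nodes.
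\end{lem}
\begin{proof}
Let $Y_0$ be one minus the reward, so that we wish to minimize. For a random root-to-leaf branch $\omega$, define
\[
M_j(\omega)=\min_{v\in\omega}Y_j(v),\qquad Y_{j+1}(v)=Y_j(v)-\E[M_j\mid v\in\omega].
\]
Then $0\le Y_{j+1}\le Y_j$. By optional stopping, the optimum for $Y_j$ equals $\E[M_j]$ plus the optimum for $Y_{j+1}$. At the leaf $v$ of $\omega$ we have $0\le Y_J(v)=Y_0(v)-\sum_{j<J}M_j(\omega)$, and hence $M_J(\omega)\le1/J$. Stopping at the first node with $Y_J\le1/J$ shows that the optimum for $Y_0$ is within $1/J$ of $\sum_{j<J}\E[M_j]$.

Take $J=\lceil2/\xi\rceil$, and estimate each expectation recursively from $O(\log n)$ random branches. Each of the $J$ rounds at most doubles the error and adds a sampling error, which can be made an arbitrarily small constant. The number of visits is $(\log n)^{O(J)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
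We first estimate $U(\sigma)$ within $O(L|I|/A)$, in time $\poly(L,\log n)$. At a leaf we use dynamic programming. In \eqref{eq:U}, rounding $\rho$ down to a multiple of $1/A^2$ raises the expression by at most $L|I|/A$. Each summand lies in $[0,2L]$, so $O(\log n)$ random columns suffice for each such $\rho$.

Next, $V_j(\sigma)/(2L|I|)$ is the value of an optimal stopping problem. The descent splits at tracked rows and enters each child with probability proportional to its number of columns. The reward at a state is the larger of the first and third terms of \eqref{eq:V}, divided by $2L$ times its number of columns. A reward needs only one value of $U$ and a constant number of values of $V_{j-1}$.

We apply Lemma~\ref{lem:stop} recursively with $\xi=1/(A(K+1))$, storing one estimate of each reward and clipping it to $[0,1]$. There are polynomially many states, so with high probability all estimates are accurate. Perturbing the rewards changes the stopping value by at most the largest perturbation. The errors of the $K+1$ levels therefore add, and we obtain $V$ within $O(Lm/A)$ after visiting $\polylog n$ states.

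By Lemmas~\ref{lem:sound} and~\ref{lem:complete} and Markov's inequality, $V\ge G(Q)-O(|Q|/A)$ with probability at least $1/2$. We return the largest estimate from $O(\log n)$ independent repetitions.
\end{proof}

\subsection{From Additive to Multiplicative Error}\label{sec:mult}

\begin{thm}\label{thm:mult}
For fixed $\gamma\in(0,1)$ and $\eps$, there is a constant $A$ such that the following holds for every fixed $D$. If $x$ is $\gamma$-separated and $(A,D)$-concentrated, then with high probability $C(Q)$ can be estimated within $\eps C(Q)+O(\beta|Q|)$, for any given $\beta\in(0,1)$. This takes $\poly(L/\beta)\polylog n$ probes at scales $O(|Q|)$, and as much further time.
\end{thm}

Put $\zeta=\gamma/80$ and $r_0=\lceil16/\zeta\rceil$. Choose $A\ge2/\gamma$ so large that Theorem~\ref{thm:add} estimates $C(Q)$ within $\eps\zeta|Q|/30000$. We assume below that all its estimates are accurate.

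Call a box \emph{near} if its estimate is at most $\zeta|Q|/3000$. If $Q$ is not near, its estimate has error at most $\eps C(Q)$. Since $|Q|\le2mL+C(Q)$ for a box with $m$ columns, a near box satisfies
\begin{equation}\label{eq:near}
|Q|\le3mL,\qquad C(Q)\le\zeta mL/800.
\end{equation}

\begin{lem}\label{lem:cut}
Let $Q$ be a near box whose number of columns $m$ exceeds a large constant. With high probability we can cut $Q$ into boxes $Q_0,Q_1$, each with at least $m/3$ columns, such that
\[
C(Q_0)+C(Q_1)\le C(Q)+(4r_0+5)L.
\]
This takes one probe and $\polylog n$ calls to Theorem~\ref{thm:add}.
\end{lem}
\begin{proof}
Probe, at scale $m$, the middle third of the columns and the rows meeting $[a,b]$. Each returned cell $(i,s)$ gives a candidate cut $(s,z)$ with $z=iL$. The expected number of candidates is $O(\log n)$.

The \emph{waypoints} of a candidate are the two corners of $Q$ and the points $(s\pm r,z\pm rL)$, for $r=r_0,2r_0,4r_0,\ldots$ up to $m/10$. Consecutive waypoints on the same side of $s$ bound a \emph{segment}. We accept the candidate if its waypoints lie in $Q$, and if each segment, with $j$ columns say, has size at most $3jL$ and estimated cost at most $\zeta jL$. Its true cost is then at most $2\zeta jL$. Let $f$ be an optimal path in $Q$.

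\emph{Every accepted cut is good.} Let $\psi$ be the path that advances by $L$ per column between $s-r_0$ and $s+r_0$, and is optimal in every segment. It passes through $(s,z)$. The segments that meet the first $j$ columns on one side of $s$ contain at most $20j$ columns. So $\psi$ costs at most $r_0L+40\zeta jL$ on those $j$ columns.

Let $s^-\le s\le s^+$ be the nearest indices at which $|f_t-\psi_t|\le L$. They exist because the corners qualify. Put $j=s^+-s^-$. For $s^-<t<s^+$, separation implies that $f$ or $\psi$ pays more than $\gamma L$ in column $t$. Hence, on $[s^-,s^+)$,
\[
\operatorname{cost}(\psi)-\operatorname{cost}(f)\le2\operatorname{cost}(\psi)-\gamma L(j-1)\le4r_0L+80\zeta jL-\gamma L(j-1)\le(4r_0+1)L.
\]
Follow $\psi$ on $[s^-,s^+)$ and $f$ elsewhere. By Lemma~\ref{lem:move}, the two junctions add at most $4L$.

\emph{Some candidate is accepted.} Call $s$ \emph{quiet} if $f$ costs at most $\zeta rL/20$ on $[s-r,s+r)$ for every $r\ge1$. Cover the other columns by intervals that violate this condition, using each column at most twice. This shows that there are at most $80C(Q)/(\zeta L)\le m/10$ of them. So the middle third contains at least $m/10$ quiet columns.

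We claim that $(\lfloor f_s/L\rfloor,s)$ is special for quiet $s$. We always have $\mu_w(\ell)>\gamma L$. Otherwise $D+1\ge3$ of the substrings defining the median would cost at most $\gamma L$, contradicting separation. In a quiet column, $f$ pays at most $\gamma L/2<\mu_{w_s}(\ell)-L/A$ on a substring of length $\ell\in[L/2,2L]$, which proves the claim. The length bound also shows that each row has at most two of these cells. By the Probing Property, one of them is returned.

For this candidate, \eqref{eq:basic} gives $|f_{s\pm r}-(z\pm rL)|\le L+\zeta rL/20$. By Lemma~\ref{lem:move}, a segment between offsets $r$ and $2r$ costs at most $\zeta rL/4+4L\le\zeta rL/2$. An outermost segment has $j\ge m/5$ columns, and it costs at most $C(Q)+\zeta mL/200+3L\le\zeta jL/2$. The waypoints lie in $Q$ and the size bounds hold, by \eqref{eq:basic} and \eqref{eq:near}. So the candidate is accepted.
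\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $m_1$ be a large constant. Recursively cut every near box of size more than $m_1L/\beta$, using Lemma~\ref{lem:cut}. If the lemma fails, the box becomes a leaf. The resulting tree has depth $O(\log n)$.

Every box created has at least $m_1/(9\beta)$ columns, so there are at most $9\beta|Q|/(m_1L)$ cuts. The costs of the leaves therefore sum to between $C(Q)$ and $C(Q)+\beta|Q|$. Small leaves can be evaluated exactly. The other leaves are not near, so their estimates have relative error at most $\eps$.

To estimate the sum within $\beta|Q|$, sample $O(\beta^{-2}\log n)$ letters of $Q$. Follow each to its leaf, and average the ratios of estimated cost to size. Only the sampled branches are built.
\end{proof}

Under its hypotheses, Theorem~\ref{thm:mult} solves the Dense Edit Distance Problem with ratio $(1+O(\eps))\lambda$. Pieces of size $O(\lambda L/\beta)$ are solved exactly. For a larger piece $(u,v)$, return $|Q|$ if $|v|<L$. Otherwise discard fewer than $L$ letters of $v$ to form a box, and use $\ed\le C\le\lambda\ed$. Rescale $\beta$, and raise the estimate by its error bound to make the error one-sided.

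\subsection{Reduction to the Dense Edit Distance Problem}\label{sec:red}

\begin{thm}\label{thm:red}
Suppose that no substring of length $R$ occurs twice in $x$. There are $P=\poly(R,\log n)$, a number $\beta\ge1/P$, and an algorithm that does the following with probability at least $0.94$. It outputs a number in $[k,(1+O(\eps))\Lambda k]$. It uses time $P\cdot(n/k+\sqrt n)$, plus at most $P$ calls to the Dense Edit Distance Problem with ratio $\Lambda$ and parameter $\beta$, on pieces of size at most $Pk$.
\end{thm}

We define a random tree of pieces, rooted at $(x,y)$. A piece $Q=(u,v)$ is a leaf if $|Q|\le100R$ or $\bigl||u|-|v|\bigr|>|Q|/100$. Otherwise we run the following procedure.

\begin{quote}
\textbf{Search$(Q)$.} Choose $j_0$ uniformly in the middle third of $v$. For $\Delta=1,2,4,\ldots$ up to $|Q|/100$:
\begin{enumerate}
\item Sample each position $j\in[j_0,j_0+\Delta)$ of $v$ and each position $i\in[j_0-\Delta,j_0+2\Delta)$ of $u$ independently, with probability $q=\min\{1,c_0\sqrt{(\log n)/\Delta}\}$.
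\item If some sampled pair has $u[i,i+R)=v[j,j+R)$, cut $Q$ at such a pair $(i,j)$ and halt.
\end{enumerate}
If no pair is found, $Q$ is a leaf.
\end{quote}

With sorting, a round takes time $\Ot(R\sqrt\Delta)$. Each child has size at most $\frac34|Q|$, so the depth is $O(\log n)$.

\begin{lem}\label{lem:search}
Let $\kappa=\ed(Q)$. With high probability, Search finds a cut by the first radius $\Delta\ge2\kappa R$, if that radius is allowed. Suppose moreover that $\kappa\le|Q|/(400R)$. Then the cut increases the total edit distance by $O(\kappa^2R^2\log^2n/|Q|)+\kappa n^{-3}$ in expectation.
\end{lem}
\begin{proof}
Fix an optimal alignment of $Q$. Call $j$ \emph{clean} if the alignment matches $v[j,j+R)$ exactly to some $u[i,i+R)$. In that case $|i-j|\le\kappa$. Also $i$ is the only position at which this string occurs in $u$, and cutting at $(i,j)$ is free. At most $\kappa R$ positions $j$ are not clean.

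At a radius $\Delta\ge2\kappa R$, there are at least $\Delta/2$ clean pairs in range. They are sampled independently, each with probability $q^2$. So one is found with high probability.

A fixed unclean $j$ lies in $[j_0,j_0+\Delta)$ with probability $O(\Delta/|Q|)$, and it matches at most one position $i$. Summing over all radii, the probability that any unclean match is sampled is at most
\[
\sum_\Delta\kappa R\cdot O(\Delta/|Q|)\cdot q^2=O(\kappa R\log^2n/|Q|).
\]
The alignment passes through a point $(i',j)$ with $|i'-j|\le\kappa$. So a cut at $(i,j)$ adds at most $2|i-i'|\le2\kappa+4\Delta$. This is $O(\kappa R)$ unless the search overshoots, which happens with polynomially small probability. When $\kappa=0$, every cut is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Let $\alpha=\eps/(c_1R^2\log^3n)$ for a large constant $c_1$. Call a piece \emph{dense} if $\ed(Q)\ge\alpha|Q|$, and let $\mathcal D$ be the set of maximal dense pieces in the tree. By Lemma~\ref{lem:search}, cutting a piece that is not dense multiplies its distance by at most $1+O(\eps/(c_1\log n))$ in expectation. Expand the tree one level at a time, stopping at dense pieces. The total distance never decreases, and it ends with expectation at most $(1+\eps)k$. So with probability at least $0.95$,
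\begin{equation}\label{eq:dense}
\sum_{Q\in\mathcal D}\ed(Q)\le(1+20\eps)k.
\end{equation}

\emph{Recognizing the dense part.} \emph{Mark} every leaf, except those of size at most $100R$ whose two strings are equal. With high probability every marked leaf is dense. This is clear for small or unbalanced leaves, and for failed searches it follows from Lemma~\ref{lem:search}. Let $W(Q)$ be the total size of the marked leaves below $Q$. Then $\ed(Q)\le W(Q)$, and by \eqref{eq:dense},
\[
W(x,y)\le\sum_{Q\in\mathcal D}|Q|=O(k/\alpha).
\]

To \emph{test} $Q$, follow $O(\alpha^{-1}\log n)$ random letters of $Q$ to their leaves. The piece passes if at least an $\alpha/2$ fraction of them reach marked leaves. With high probability, every dense piece passes, and every piece that passes has $W(Q)\ge\alpha|Q|/4$.

Let $\mathcal S$ be the set of maximal pieces that pass. Leaves outside $\mathcal S$ have distance zero. Each piece of $\mathcal S$ is a concatenation of pieces of $\mathcal D$ and unmarked leaves. Therefore
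\begin{equation}\label{eq:S}
k\le\sum_{Q\in\mathcal S}\ed(Q)\le(1+20\eps)k,\qquad\sum_{Q\in\mathcal S}|Q|=O(k/\alpha^2).
\end{equation}

\emph{Sampling.} For $Q\in\mathcal S$, let $d(Q)$ be the answer to the dense problem with $\beta=\eps\alpha^2$, capped at $|Q|$. By \eqref{eq:S}, the sum $Z=\sum_{\mathcal S}d(Q)$ lies in $[k,(1+O(\eps))\Lambda k]$.

A \emph{trial} picks one of the $2n$ letters at random and follows it down from the root, testing each piece. It returns $d(Q)/|Q|$ at the first piece $Q$ that passes, and $0$ if none does. Its mean is $Z/(2n)$. As in \cite{DKLR}, run trials until their sum reaches $\Upsilon=\Theta(\eps^{-2}\log n)$, and let $N$ be their number. By Chernoff bounds, $2n\Upsilon/N=(1\pm\eps)Z$ with high probability. We output $2n\Upsilon/((1-\eps)N)$.

\emph{Cost.} We have $N=O(\Upsilon n/k)$. By \eqref{eq:S}, only $O(\Upsilon/\alpha^2)$ trials reach $\mathcal S$, and the pieces they reach have size $O(k/\alpha^2)$. Including the tests, we visit at most $N'=(n/k)\poly(R,\log n)$ pieces on each level. By Lemma~\ref{lem:search}, a piece costs $\poly(R,\log n)\sqrt{\ed(Q)+1}$. The distances on one level sum to at most $W(x,y)=O(k/\alpha)$. By the Cauchy--Schwarz inequality, the sum of $\sqrt{\ed(Q)+1}$ over the visited pieces of a level is
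\[
O\bigl(N'+\sqrt{N'k/\alpha}\bigr)=(n/k+\sqrt n)\poly(R,\log n).\qedhere
\]
\end{proof}

By Markov's inequality applied to the cost of the calls, a run is both correct and within its resource bounds with probability at least $0.9$. To obtain high probability without knowing $k$, interleave $O(\log n)$ runs until three quarters have halted, and take the median of their outputs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Distinct strings have distance at least $1$, so we may assume $p\ge1/B$. By Lemma~\ref{lem:pseudo}, Theorem~\ref{thm:red} applies with $R=3B$.

For (a), take $L=2B$ and $\lambda=16/p$, and let $\eps$ be a small absolute constant. By Lemma~\ref{lem:pseudo}, Theorem~\ref{thm:mult} applies with $\gamma=1/2$ and $D=2$. Each call makes $\sqrt k\poly(B,\log n)$ queries and takes time $k\poly(B,\log n)$. The bounds follow because $\sqrt k\le\sqrt n\le n/k+k$.

For (b), we use the main theorem of \cite{OAI}. For fixed rational $\eps$, it estimates the edit distance of strings of total length $N$, over a polynomially bounded integer alphabet, within a factor $1+\eps$. It succeeds with probability $2/3$ and runs in expected time $N^{1+o(1)}$. We relabel the letters of each piece, amplify by taking medians, and apply it with $N\le Pk$. Finally we rescale $\eps$.
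\end{proof}

\section{Edit Distance to a Random String}\label{sec:random}

In this section the alphabet $\Sigma$ is fixed, with $|\Sigma|\ge2$, and $x$ is uniform in $\Sigma^n$. We show that $x$ is concentrated already for $\lambda=1$, and that probes can be made faster.

\begin{thm}\label{thm:random}
Fix $\eps,\tau>0$. There is a constant $c>0$ such that, for all but an $O(1/n)$ fraction of strings $x$, and for every $y\in\Sigma^n$, one can compute with high probability:
\begin{enumerate}
\item[(a)] a number in $[k,(1+\eps)k]$, using $\Ot(n/k+\sqrt n)$ queries and $\Ot(n/k+\sqrt n+k/n^c)$ time;
\item[(b)] a sequence of at most $(1+\eps)k$ edits from $x$ to $y$, in time $\Ot(n)$;
\item[(c)] a number in $[k,O_\tau(k)]$, using $\Ot(n/k+\sqrt n)$ queries and $\Ot(n/k+n^{1/2+\tau})$ time.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
For every $\Lambda\ge1$ there is a constant $c_2$ with the following property. Suppose that, for $99\%$ of strings $x$ and every $y$, an algorithm outputs a number in $[k,\Lambda k]$ with probability $0.99$. Then for every $\kappa\in[c_2,n/c_2]$ there is an input distribution, with $x$ uniform, on which with probability at least $1/2$ we have $k=\Theta(\kappa)$ and the algorithm makes $\Omega(n/\kappa+\sqrt n)$ queries.
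\end{thm}

We begin with a standard count of edit sequences. For $\phi\le1/2$, at most $2^{O(\phi\log(1/\phi))\ell}$ strings lie within distance $\phi\ell$ of a given string of length $\ell$. Fix $p_0>0$ so small that for $\phi=p_0$ this is at most $|\Sigma|^{\ell/2}$. By a union bound, for any $B\ge6\log_2n$, the string $x$ is $(p_0,B)$-pseudorandom with probability at least $1-1/n$.

For the next two lemmas, take $\lambda=1$ and any constant $A\ge2$. Choose a constant integer $J$ so large that $|\Sigma|^{(4A^2+1)\cdot7A^3(\ln n)/J}\le n^{1/5}$. Let $L$ be the least multiple of $2J$ that is at least $6A^3\ln n$. Let $E(w,\ell)$ be the expected edit distance between $w$ and a uniform string of length $\ell$. Call a row \emph{regular} for $w\in\Sigma^L$ if
\[
|\ed(u,w)-E(w,|u|)|\le L/(2A)
\]
for all substrings $u$ that start in the row and have $|u|\le AL$.

\begin{lem}\label{lem:conc}
There is a constant $D$ such that, with probability $1-O(1/n)$, every $w\in\Sigma^L$ has at most $D$ irregular rows. In that case $|\mu_w(\ell)-E(w,\ell)|\le L/(2A)$ for all $w$ and $\ell$, and $x$ is $(A,D)$-concentrated.
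\end{lem}
\begin{proof}
Changing one letter of $u$ changes $\ed(u,w)$ by at most $1$. By McDiarmid's inequality, a given row is irregular for a given $w$ with probability at most $O(AL^2)e^{-L/(2A^3)}\le e^{-L/(3A^3)}$. These events are independent for rows that are congruent modulo $A+1$.

Put $d=\lceil6A^3(1+\ln|\Sigma|)\rceil$ and $D=(A+1)d$. If some $w$ has more than $D$ irregular rows, then $d$ of them lie in one residue class. This has probability at most
\[
|\Sigma|^L\,n^d\,e^{-dL/(3A^3)}\le e^{-L}.
\]
Otherwise a majority of the rows defining $\mu_w$ are regular, which gives the bound on $\mu_w$. Every regular row is then typical.
\end{proof}

\begin{lem}\label{lem:fast}
There is a constant $c>0$ such that, with probability $1-O(1/n)$ over $x$, every probe at scale $r$ can be performed in expected time $\Ot(\sqrt r+n^{1/5}+r/n^c)$.
\end{lem}
\begin{proof}
Put $\ell_0=L/J$. Call a pair $(u',w')$ a \emph{seed} if $|w'|=\ell_0$, $|u'|\le4A^2\ell_0$, and
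\[
\ed(u',w')<E(w',|u'|)-\ell_0/(4A).
\]
By the choice of $J$, all seeds can be listed in time $\Ot(n^{1/5})$.

We claim that every special cell contains a seed. Suppose $u$ makes a cell with window $w$ special. By Lemma~\ref{lem:conc}, $\ed(u,w)<E(w,|u|)-L/(2A)$. Cut $w$ into equal parts $w^1,\dots,w^J$, and cut $u$ into parts $u^j$ according to an optimal alignment. Since $E(w,|u|)\le\sum_jE(w^j,|u^j|)$,
\[
\sum_j\bigl(E(w^j,|u^j|)-\ed(u^j,w^j)\bigr)>L/(2A).
\]
Each term is at most $\ell_0$. At most $J/(4A)$ parts have $|u^j|>4A^2\ell_0$, and these contribute at most $L/(4A)$. So one of the remaining pairs $(u^j,w^j)$ is a seed.

Fix $w'$. By McDiarmid's inequality, a uniform string of a given length forms a seed with $w'$ with probability at most $e^{-\ell_0/(32A^4)}$. Say that row $i$ \emph{hits} $w'$ if some substring of $x[iL,(i+A+1)L)$ forms a seed with $w'$. Since $\ell_0=\Theta(\log n)$, this has probability at most $n^{-c}$ for some $c>0$. Apply Chernoff bounds within residue classes modulo $A+1$, and take a union bound. With probability $1-O(1/n)$, for every $w'$, every interval of $N$ rows contains $O(N/n^c+\log n)$ rows that hit $w'$.

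To perform a probe, put the sampled rows into buckets by these short substrings, and the sampled columns into buckets by their $J$ parts. For each seed, test all cells formed from its two buckets. The expected number of tests is $\Ot(q^2r(r/n^c+1))=\Ot(r/n^c+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
For (a), let $\gamma=p_0/9$, and take $A$ from Theorem~\ref{thm:mult}. Then choose $L$ and $D$ as above. The string $x$ is $(p_0,L/2)$-pseudorandom, so by Lemma~\ref{lem:pseudo} it is $\gamma$-separated and has no repeat of length $3L/2$. It is $(A,D)$-concentrated by Lemma~\ref{lem:conc}. None of these properties involves $y$. Theorems~\ref{thm:red} and~\ref{thm:mult} give ratio $1+O(\eps)$ in time $\Ot(n/k+\sqrt n)$, plus $\polylog n$ probes at scales $\Ot(k)$. Now apply Lemma~\ref{lem:fast} and rescale $\eps$.

For (b), build the trees of Theorems~\ref{thm:red} and~\ref{thm:mult} in full. Each level takes time $\Ot(n)$. Outside the pieces of $\mathcal S$ the strings agree, and small pieces and small leaves are aligned exactly. At a leaf that is not near, evaluate \eqref{eq:V} exactly. Each interval $I$ occurs in $(\log n)^{O(K)}$ states, because a state is determined by at most $K$ corrections. Each state takes time $\Ot(|I|)$, for Track and for the greedy knapsack algorithm. Trace back the maximizing choices, and build the paths of Lemma~\ref{lem:sound}, again in time $\Ot(|I|)$ per state. The best of $O(\log n)$ repetitions has cost $C(Q)+O(|Q|/A)=(1+O(\eps))C(Q)$. Since $\lambda=1$, paths yield edit sequences of the same cost. By \eqref{eq:S}, there are $(1+O(\eps))k$ edits in total with constant probability. Repeat $O(\log n)$ times and keep the shortest sequence.

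For (c), take $B=\lceil6\log_2n\rceil$ and $L=2B$, and let $\lambda\ge16/p_0$ be a constant. As in the proof of Lemma~\ref{lem:pseudo}, a special cell requires $\ed(u,w)<2L/\lambda$. If $\lambda$ is large enough, all strings this close to $w$ can be enumerated in time $\Ot(n^\tau)$. We look them up among the substrings that start in sampled rows. A probe then takes time $\Ot(\sqrt r\,n^\tau)$, and Theorems~\ref{thm:red} and~\ref{thm:mult} give ratio $O(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In each of two cases we couple two inputs that have no common correct answer, so that the first $q$ queries receive the same answers except with probability $0.11$. The algorithm must then make more than $q$ queries with probability at least $0.8$.

Suppose $\kappa\le\sqrt n$. Obtain $y$ from $x$ by overwriting each position with one fixed letter, independently with probability $\kappa/n$. Counting that letter shows that $k$ equals the number of changed positions. This is $\Theta(\kappa)$ with probability $0.99$. The first $q=n/(10\kappa)$ queries on $(x,x)$ meet an overwritten position with probability at most $0.1$. So $(x,y)$ and $(x,x)$ can be coupled as required.

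Suppose $\kappa>\sqrt n$. We follow \cite{AN}. Take $N=\lfloor n/b\rfloor$ disjoint blocks of length $b=\lceil3\Lambda\kappa/p_0\rceil$, and let $S=\lceil\kappa/N\rceil$. Obtain $y'$ from $x$ by rotating each block by an independent uniform amount in $\{0,\dots,S-1\}$. Then $\ed(x,y')\le2\kappa$. Obtain $y$ from $y'$ by replacing a uniformly random block $j$ with fresh random letters. By the counting bound above, with high probability this block is at distance at least $p_0b$ from every substring of $x$. Hence $3\Lambda\kappa\le k\le b+2\kappa$.

The runs on $(x,y)$ and $(x,y')$ have the same distribution until two positions matched by the rotation of block $j$ have both been queried. On $(x,y)$, this rotation is independent of the run. So the first $\sqrt S/10$ queries to block $j$ include a matched pair with probability at most $0.01$. On $(x,y')$, the index $j$ is independent of the run. So more than $\sqrt S/10$ of the first $q=N\sqrt S/100$ queries fall in block $j$ with probability at most $0.1$. This gives the coupling, and $q\ge\sqrt{N\kappa}/100=\Omega(\sqrt n)$.
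\end{proof}

\section{Conclusion}

For a random string and an adversarial one, $(1+\eps)$-approximating the edit distance $k$ takes $\tilde\Theta(n/k+\sqrt n)$ queries. The same number suffices for ratio $O(1/p)$ on every $(p,\polylog n)$-pseudorandom string. Our results stop short in two respects.
\begin{itemize}
\item For large $k$, our running times do not match the query bound, although for random $x$ a constant ratio comes within $n^\tau$ of it. The bottleneck is the probe. A closely related task is to recover the shift between a random string and a noisy copy, for which the algorithms of \cite{AHIK} also take time polynomially larger than $\sqrt n$.
\item For general pseudorandom $x$, we obtain the optimal number of queries and the ratio $1+\eps$ with different algorithms. We do not know whether both can be achieved with only a $\poly(B,\log n)$ overhead. By Theorem~\ref{thm:red}, it would suffice to estimate the distance of a piece $Q$ within $\beta|Q|$ using $\sqrt{|Q|}\poly(1/\beta,\log n)$ queries.
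\end{itemize}

\begin{thebibliography}{99}
\bibitem{AHIK} A. Andoni, H. Hassanieh, P. Indyk, and D. Katabi. Shift finding in sub-linear time. In \emph{SODA}, 2013.
\bibitem{AK} A. Andoni and R. Krauthgamer. The smoothed complexity of edit distance. \emph{ACM Transactions on Algorithms}, 8(4), 2012.
\bibitem{AN} A. Andoni and H. L. Nguyen. Near-optimal sublinear time algorithms for Ulam distance. In \emph{SODA}, 2010.
\bibitem{ANos} A. Andoni and N. S. Nosatzki. Edit distance in near-linear time: it's a constant factor. In \emph{FOCS}, 2020.
\bibitem{BI} A. Backurs and P. Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). In \emph{STOC}, 2015.
\bibitem{BSS} M. Boroujeni, M. Seddighin, and S. Seddighin. Improved algorithms for edit distance and LCS: beyond worst case. In \emph{SODA}, 2020.
\bibitem{BCFK} K. Bringmann, A. Cassis, N. Fischer, and T. Kociumaka. Faster sublinear-time edit distance. In \emph{SODA}, 2024. arXiv:2312.01759.
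\bibitem{CG} Y. Chen and D. A. Goldberg. Polynomial time algorithm for optimal stopping with fixed accuracy. arXiv:1807.02227.
\bibitem{DKLR} P. Dagum, R. Karp, M. Luby, and S. Ross. An optimal algorithm for Monte Carlo estimation. \emph{SIAM Journal on Computing}, 29(5), 2000.
\bibitem{Kus} W. Kuszmaul. Efficiently approximating edit distance between pseudorandom strings. In \emph{SODA}, 2019. arXiv:1811.04300.
\bibitem{MR} X. Mao and A. Rubinstein. Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time. arXiv:2603.29702, 2026.
\bibitem{NSS} T. Naumovitz, M. Saks, and C. Seshadhri. Accurate and nearly optimal sublinear approximations to Ulam distance. In \emph{SODA}, 2017.
\bibitem{OAI} OpenAI. An almost-linear approximation scheme for edit distance. Preprint, September 2026. \texttt{github.com/openai/math}.
\bibitem{SS} M. Saks and C. Seshadhri. Estimating the longest increasing sequence in polylogarithmic time. \emph{SIAM Journal on Computing}, 46(2), 2017.
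\end{thebibliography}

\end{document}
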